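\documentclass{elsart}
\usepackage{amsmath,slashed}
\newcommand{\sw}{s_W}
\newcommand{\cw}{c_W}
\newcommand{\ah}{\hat\alpha}
\newcommand{\by}{\bar y}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}

\begin{document}
\begin{frontmatter}

\title{Complete ${\mathcal O}(\alpha\, m_\mu^2/M_W^2)$ Electroweak Contributions to the Muon Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model prediction for the muon lifetime is extended beyond the Fermi theory at the one loop level. All terms of relative order $\alpha m_\mu^2/M_W^2$ are obtained analytically, up to one hadronic dispersion integral. With an estimate of this integral, they change the decay rate by $-45\times10^{-9}$. This exceeds the uncertainty of $34\times10^{-9}$ of the most recent prediction within the Fermi theory. The matching uses a heavy photon as regulator, so that the four fermion Dirac algebra stays in four dimensions.
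\end{abstract}

\end{frontmatter}

\section{Introduction}

The muon lifetime is known to 1~ppm \cite{MuLan} and supplies one of the inputs of electroweak precision tests. Its prediction can be written as
\begin{equation}\label{rate}
\frac1{\tau_\mu}=\frac{G_\mu^2m_\mu^5}{192\pi^3}\,(1+\Delta q+\delta_W),\qquad
G_\mu=\frac{\pi\alpha}{\sqrt2\,\sw^2M_W^2}(1+\Delta r).
\end{equation}
Here $\Delta r$ comes from matching the Standard Model to the Fermi theory, and $\Delta q$ contains the corrections within that theory. The term $\delta_W$ collects the effects suppressed by $m_\mu^2/M_W^2$, which the matching leaves out.

The first two quantities have been studied extensively. The one loop result for $\Delta r$ \cite{Sirlin80} was followed by the fermionic \cite{FHWW} and bosonic \cite{bos} two loop parts, and by the complete two loop result of Awramik and Czakon \cite{AC}. Higher orders now include the leading top quark mass terms \cite{Faisst}, the leading fermionic terms \cite{CF}, the mixed three loop corrections \cite{DFGU} and further QCD corrections \cite{QCD}. The corrections to $\Delta q$ are available at first \cite{KS}, second \cite{vRS} and third order \cite{three}, and a recent analysis gives $\Delta q=(-4\,384\,678\pm34)\times10^{-9}$ \cite{update}.

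In contrast, $\delta_W$ has been known only at the Born level, where it is $3m_\mu^2/(5M_W^2)\simeq1037\times10^{-9}$ \cite{LY,FGSZ}. Fael, Mercolli and Passera \cite{FMP} added the corresponding terms in the spectra, including radiative decay, and pointed out that the ${\mathcal O}(\alpha m_\mu^2/M_W^2)$ correction to the rate had not been computed. It is not part of \cite{update} either. Since it is enhanced by $\ln(M_W^2/m_\mu^2)\simeq13$, it matters at the accuracy now reached for $\Delta q$. The present paper gives this correction in full, and thereby carries the electroweak contributions of \cite{AC} to the next power of $1/M_W^2$. The quantity $\Delta r$ itself is unchanged.

Section~2 describes the matching and evaluates the diagrams with heavy particles. The QED matrix elements of the effective theory are computed in Section~3. Section~4 contains the result, its checks and its numerical size, and is followed by our conclusions.

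\section{Matching}

We write $m=m_\mu$ and $M=M_W$ for the pole masses, set $m_e=0$, and define
\[
\cw^2=1-\sw^2=\frac{M^2}{M_Z^2},\qquad \ah=\frac{\alpha}{4\pi},\qquad
\kappa=\frac{\ah}{\sw^2},\qquad \ell=\ln\frac{M^2}{m^2}.
\]
As usual, $\Delta r$ is defined at vanishing external momenta, with massless leptons in the vertex, box and external leg diagrams. The gauge boson self energies in $\Delta r$ keep all fermion masses. Everything else at order $m^2/M^2$ belongs to $\delta_W$.

We use the 't~Hooft--Feynman gauge. In the spirit of Sirlin \cite{Sirlin78}, every photon propagator that ends on a lepton line is split as
\begin{equation}\label{split}
\frac1{k^2}=\frac1{k^2-\lambda^2}+\left(\frac1{k^2}-\frac1{k^2-\lambda^2}\right),
\qquad m\ll\lambda\ll M .
\end{equation}
The first term is a heavy photon and can be treated together with the $Z$ boson. The second is a Pauli--Villars regulated photon, for which the $W$ boson can be integrated out. The sum does not depend on $\lambda$. We may therefore discard all nonzero powers of $\lambda$ in each part, keeping only constants and $\ln\lambda$. As in \cite{AC}, the boxes are evaluated in four dimensions, and no evanescent operators arise.

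\subsection{Kinematics}

For $\mu(p)\to e(p')\,\nu_\mu(k_1)\,\bar\nu_e(k_2)$ let $t=(p-k_1)^2$, $s=(p-k_2)^2$ and $u=(p-p')^2$, so that $s+t+u=m^2$. We write $[X]\otimes[Y]$ for $(\bar u_{\nu_\mu}Xu_\mu)(\bar u_eYv_{\nu_e})$. The amplitude contains two structures,
\begin{equation}
S_0=[\gamma^\alpha P_L]\otimes[\gamma_\alpha P_L],\qquad
S_1=m\,[P_R]\otimes[\sla pP_L],
\end{equation}
and we abbreviate $T=2S_1-m^2S_0$. The spin sums are $\sum|S_0|^2=4s(m^2-s)$ and $\sum S_1S_0^*=2m^2su$.

Let $\av A$ be the phase space integral of ${\rm Re}\sum AS_0^*$ divided by that of $\sum|S_0|^2$. All such averages are quoted in units $m=1$. Then $\av{S_1}=1/4$, $\av T=-1/2$, and
\begin{equation}\label{weights}
\begin{split}
\av{f(t)S_0}=\av{f(u)S_0}&=\int_0^1dz\;2(1-z)^2(1+2z)f(z),\\
\av{f(s)S_0}&=\int_0^1dz\;12z(1-z)^2f(z).
\end{split}
\end{equation}
In particular, $\av{tS_0}=\av{uS_0}=3/10$ and $\av{sS_0}=2/5$.

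Loops with two light leptons lead to
\begin{equation}
\begin{split}
F(z,\mu^2)&=\int_0^1dx\,[4x(1-x)z-2xm^2]\ln\frac{\mu^2}{|\Lambda(z)|},\\
\Lambda(z)&=xm^2-x(1-x)z,
\end{split}
\end{equation}
and to $F_0$, the same function at $m=0$. The $n$th moments of the two weights in Eq.~(\ref{weights}) are $12/[(n+1)(n+3)(n+4)]$ and $24/[(n+2)(n+3)(n+4)]$. Expanding $\ln\Lambda$ in $z$ and summing by partial fractions, we find
\begin{gather}
\av{F(t,\mu^2)S_0}=-\tfrac45\ln\mu^2-\tfrac{59}{150},\qquad
\av{F_0(t,\mu^2)S_0}=\tfrac15\ln\mu^2+\tfrac{157}{300},\nonumber\\
\av{s\ln s\,S_0}=-\tfrac{47}{150},\qquad
\av{s^{-1}(1-s)^2\ln(1-s)S_0}=-\tfrac{12}{25},\label{avs}\\
\textstyle\av{\int_0^1dx\,2x\ln\Lambda(s)\,S_0}=\tfrac{229}{12}-2\pi^2 .\nonumber
\end{gather}

We normalize the amplitude without the regulated photon to its value at zero momenta and $m=0$, which is $G_\mu$. The leading parts of the vertex and leg corrections multiply the whole $W$ propagator and cancel in this ratio, whereas the leading part $B^{(0)}$ of the boxes does not. Thus
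\begin{equation}\label{master}
A=S_0+\frac t{M^2}\bigl(1-B^{(0)}\bigr)S_0+B+V+\Pi\,S_0 .
\end{equation}
Here $B$, $V$ and $\Pi$ are the terms of order $m^2/M^2$ from the boxes, the vertices with legs, and the $W$ self energy. The massless electron current is conserved, so the longitudinal $W$ propagator and all scalar couplings to the electron line drop out.

A neutral vector boson $N$ couples with strengths $gv_\nu$, $gv_L$, $gv_R$ to the leptons, $gw$ to $WW$, and $gMw'$ to $W$ and the charged Goldstone boson $G$:
\begin{equation}
\begin{split}
Z:&\quad v_\nu=\frac1{2\cw},\quad v_L=\frac{2\sw^2-1}{2\cw},\quad v_R=-w'=\frac{\sw^2}{\cw},\quad w=\cw;\\
\gamma:&\quad v_\nu=0,\quad v_L=v_R=-\sw,\quad w=w'=\sw .
\end{split}
\end{equation}
For a neutral boson of squared mass $aM^2$, put $\by=1-y$, $h=\by+ay$ and $M_y^2=hM^2$. We denote by $J_0,J_1,J_2$ the integrals of $1/h$, $y/h$, $y\by/h$ over $0<y<1$, and by $K_0,K_1,K_2$ the same integrals with $h^2$ in place of $h$:
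\begin{equation}\label{JK}
\begin{aligned}
J_0&=\frac{\ln a}{a-1},& J_1&=\frac{1-J_0}{a-1},& J_2&=\frac{a+1-2aJ_0}{2(a-1)^2},\\
K_0&=\frac1a,& K_1&=\frac{J_0-K_0}{a-1},& K_2&=\frac{(a+1)J_0-2}{(a-1)^2}.
\end{aligned}
\end{equation}
We also need $\int dy\,h^{-2}\ln h=(1-J_0)/a$.

\subsection{Boxes}

There are four boxes, labeled by the external leptons to which $N$ is attached. The $\mu e$ and $\nu\nu$ boxes are crossed, and the $\mu\nu$ and $\nu e$ boxes are direct. Their numerators reduce by the Fierz identities
\begin{align*}
[\gamma^\mu\sla b\gamma^\nu P_L]\otimes[\gamma_\mu\sla c\gamma_\nu P_L]&=4\,b\cdot c\;S_0,\\
[\gamma^\mu\sla b\gamma^\nu P_L]\otimes[\gamma_\nu\sla c\gamma_\mu P_L]&=4\,[\sla cP_L]\otimes[\sla bP_L],\\
[\sla p'P_L]\otimes[\sla pP_L]&=S_1-uS_0/2,\\
m[\gamma^\mu\gamma^\nu P_R]\otimes[\gamma_\nu\sla c\gamma_\mu P_L]&=-2T,\;-2T,\;0&&(c=p,\,p',\,k_1),\\
m[\gamma^\mu\gamma^\nu P_R]\otimes[\gamma_\mu\sla c\gamma_\nu P_L]&=-2m^2S_0,\;2T,\;0&&(c=p,\,p',\,k_2).
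\end{align*}

The Feynman parameters are $x_N=\rho y$ and $x_W=\rho\by$ for the bosons. For the internal leptons on the muon and electron lines they are $x_1=rx$ and $x_2=r(1-x)$, with $r=1-\rho$. The measure is $\rho r\,d\rho\,dx\,dy$. Let $x_A$ belong to the boson attached to the external muon, and let $m_1$ be the mass of the internal lepton on the muon line. The denominator is
\[
\Delta=\rho M_y^2+x_1m_1^2-x_1x_Am^2-x_1x_2z-x_Nx_Wt ,
\]
with $z=u$ for crossed and $z=s$ for direct boxes. If $v$ and $v'$ are the left handed couplings of $N$ to the muon and electron lines, the crossed and direct boxes are
\begin{align}
&\kappa M^2v'\!\int\Bigl\{\frac{2vS_0}\Delta
-\frac{v(1-x_1)[4x_AS_1-2(1-x_2)uS_0]-2v_Rx_AT}{\Delta^2}\Bigr\},\\
&\kappa M^2v'\!\int\Bigl\{-\frac{8vS_0}\Delta
-\frac{2v[s(2x_1x_2+\rho)+2tx_Nx_W+m^2x_A(2x_1-1)]S_0}{\Delta^2}\nonumber\\
&\hspace{2.3cm}+\frac{2v_R(m^2x_1S_0-x_WT)}{\Delta^2}\Bigr\}.
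\end{align}
The $v_R$ terms are present only when $m_1=m$.

To expand, write $\Delta=\rho M_y^2+\epsilon$ and $\rho/\Delta=(1-\epsilon/\Delta)/M_y^2$. With $\epsilon_0=\epsilon|_{\rho=0}$ and the harmonic numbers $H_n$, at leading power
\begin{equation}\label{exp}
\int_0^1\frac{r^nd\rho}\Delta=\frac{\ln(M_y^2/\epsilon_0)-H_n}{M_y^2},\qquad
\int_0^1\frac{\rho\,r^nd\rho}{\Delta^2}=\frac{\ln(M_y^2/\epsilon_0)-H_n-1}{M_y^4}.
\end{equation}
Terms with additional powers of $\rho$ may be evaluated at $\epsilon=0$. This gives
\begin{equation}\label{B0}
B^{(0)}=\kappa\sum_NJ_0\,(v_L^2+v_\nu^2-8v_Lv_\nu)
\end{equation}
and $B=(\kappa/M^2)\sum_N\int dy\,h^{-2}(B_{\mu e}+B_{\nu\nu}+B_{\mu\nu}+B_{\nu e})$. With $\ell_y=\ell+\ln h$, the real parts are
\begin{align}
B_{\mu e}={}&v_L^2\Bigl\{\Bigl[F(u,M_y^2)+\tfrac{11}6m^2-\tfrac59u-\tfrac13\by m^2+\tfrac13y\by t\Bigr]S_0-\tfrac43yS_1\Bigr\}\nonumber\\
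&+v_Lv_R\,yT,\nonumber\\
B_{\nu\nu}={}&v_\nu^2\Bigl\{\Bigl[F_0(u,M_y^2)-\tfrac59u+\tfrac13\by m^2+\tfrac13y\by t\Bigr]S_0-\tfrac43\by S_1\Bigr\},\nonumber\\
B_{\mu\nu}={}&-v_Lv_\nu\Bigl\{2(s-m^2)\Bigl[\ell_y+\frac{m^2-s}s\ln\Bigl(1-\frac s{m^2}\Bigr)\Bigr]\label{boxes}\\
&\qquad\qquad-2m^2(\ell_y-1)+ym^2+2y\by t\Bigr\}S_0\nonumber\\
&+v_Rv_\nu\Bigl\{\Bigl[\int_0^1dx\,2x\ln\frac{M_y^2}{\Lambda(s)}-\frac52\Bigr]m^2S_0-\by T\Bigr\},\nonumber\\
B_{\nu e}={}&-v_Lv_\nu\bigl\{2s\ln(M_y^2/s)+\by m^2+2y\by t\bigr\}S_0 .\nonumber
\end{align}
By Eq.~(\ref{avs}), the average of their sum is
\begin{multline}\label{boxav}
v_L^2\bigl(-\tfrac45\ell_y+\tfrac{47}{50}+\tfrac1{10}y\by\bigr)
+v_\nu^2\bigl(\tfrac15\ell_y+\tfrac{107}{300}+\tfrac1{10}y\by\bigr)-\tfrac12v_Lv_Ry\\
+v_Lv_\nu\bigl(\tfrac{12}5\ell_y-\tfrac{344}{75}-\tfrac65y\by\bigr)
+v_Rv_\nu\bigl(\ell_y+2\pi^2-\tfrac{253}{12}-\tfrac12y\bigr).
\end{multline}

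\subsection{Vertices and external legs}

We list the corrections on the muon side. Those on the electron side follow by setting $m=0$, and hence $S_1=T=0$.

The exchange of $N$ between $\mu$ and $\nu_\mu$ gives, with $\Delta=x_NM_N^2+x_1(1-x_N)m^2-x_1x_2t$,
\[
\kappa v_\nu\int\Bigl\{v_L\Bigl[-2S_0\ln\Delta+\frac{2(1-x_1)[x_NT+(1-x_2)tS_0]}\Delta\Bigr]-\frac{4v_Rx_NS_1}\Delta\Bigr\},
\]
up to a constant times $S_0$. Its power suppressed part is
\begin{equation}\label{V1}
V_1=\frac{\kappa v_\nu}{M_N^2}\Bigl\{v_L\Bigl[\bigl(F(t,M_N^2)+\tfrac19t+\tfrac56m^2\bigr)S_0+\tfrac23T\Bigr]-2v_RS_1\Bigr\}.
\end{equation}

In the remaining diagrams a boson $A$ is attached to the muon and a boson $B$ to the neutrino, and
\[
\Delta=x_AM_A^2+x_BM_B^2+x_1m_1^2-x_1x_Am^2-x_Ax_Bt .
\]
They can be Taylor expanded to the order needed. The diagrams with a triple gauge vertex are $\kappa c\int(-6S_0\ln\Delta-{\mathcal N}/\Delta)$, where $c=wv_\nu$ for $B=N$, $c=-wv_L$ for $A=N$, and
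\begin{align*}
{\mathcal N}={}&\bigl[2t(x_A+x_B-x_Ax_B)+m^2(2x_A^2+2x_Ax_B-3x_A-2x_B)\bigr]S_0\\
&+(4x_A+2x_B-4x_Ax_1)S_1 .
\end{align*}
For $A=N$ the right handed coupling adds $\kappa wv_R\int[3m^2S_0-6(x_A+x_B)S_1]/\Delta$. Altogether,
\begin{equation}\label{V2}
\begin{split}
V_2&=\frac{\kappa w}{M^2}\int\frac{dy}h\Bigl\{v_\nu E(\by)-v_L\bigl[E(y)-3m^2S_0\bigr]+3v_R(m^2S_0-S_1)\Bigr\},\\
E(y)&=\bigl[(\tfrac83y\by-1)t+(1+\tfrac56y)m^2\bigr]S_0-(1+\tfrac13y)S_1 .
\end{split}
\end{equation}

Three diagrams contain one Yukawa coupling. For $(A,B)=(N,G)$, $(G,N)$ and $(H,W)$, their integrands are $\kappa/\Delta$ times
\begin{gather*}
w'(v_Lm^2S_0+v_Rx_AT),\qquad w'v_\nu(x_Am^2S_0+2x_BS_1),\\
\tfrac12(1+x_A)m^2S_0+x_BS_1,
\end{gather*}
respectively. With $a_H=M_H^2/M^2$ and $a_Z=1/\cw^2$, they yield
\begin{align}
V_3&=\frac{\kappa w'}{M^2}\int\frac{dy}h\Bigl[v_Lm^2S_0+\tfrac12v_RyT+v_\nu\bigl(\tfrac12\by m^2S_0+yS_1\bigr)\Bigr],\label{V3}\\
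V_4&=\frac\kappa{2M^2}\int\frac{dy}h\bigl[(1+\tfrac12y)m^2S_0+\by S_1\bigr]\qquad(a=a_H).
\end{align}

The diagrams with two Yukawa couplings are ultraviolet divergent. For each of $a=a_H,a_Z$, in units of $\kappa m^2S_0/M^2$, the vertex is $\frac18[\Delta_{\rm UV}+\frac12-\int dy\ln M_y^2]$ and the scalar loops on the legs are $-\frac1{16}[2\Delta_{\rm UV}+1-\ln(aM^4)]$. The sum is finite:
\begin{equation}
V_5=\frac{\kappa m^2}{16M^2}\sum_{a=a_H,a_Z}\bigl[2-(1+a)J_0\bigr]S_0 .
\end{equation}

Finally, a vector boson of mass $M_N$ and an internal lepton of mass $m_1$ contribute
\[
\Sigma_{L,R}=-\kappa v_{L,R}^2\frac{m_1^2-p^2/3}{M_N^2},\qquad
\Sigma_S=-\frac{2\kappa v_Lv_Rp^2}{M_N^2}
\]
to the lepton self energy, apart from constants. The $W$ loops have $v_L^2=1/2$ and $v_R=0$. Each leg gives one half of $\delta Z_L=-\Sigma_L-p^2\partial_{p^2}(\Sigma_L+\Sigma_R+2\Sigma_S)$, taken on shell \cite{Denner}. Hence
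\begin{equation}\label{V6}
V_6=\frac{\kappa m^2}2\Bigl[\sum_N\frac{(v_L^2-v_R^2)/3+4v_Lv_R}{M_N^2}+\frac1{6M^2}\Bigr]S_0 .
\end{equation}

\subsection{The heavy photon}

Put $a=\lambda^2/M^2$ and $D=\ln a$. Once powers of $a$ are discarded,
\begin{gather*}
(J_0,J_1,J_2)\to(-D,\,-1-D,\,\tfrac12),\qquad (K_0,K_1,K_2)\to(0,\,1+D,\,-2-D),\\
\textstyle\int dy\,h^{-2}\ln h\to D .
\end{gather*}
In units of $\ah/M^2$, the box together with $-tB^{(0)}S_0/M^2$ gives
\[
\tfrac13\bigl[-(5D+2)m^2+(2D-2)t+2Du\bigr]S_0+\tfrac23(D+1)S_1 .
\]
The vertices $V_2$ and $V_3$ of both lines give
\[
\tfrac13\bigl[(14D-4)m^2+(6D+8)t\bigr]S_0+\tfrac23(2-D)S_1 .
\]
The average of the sum is
\begin{equation}\label{hard}
\av A_{\text{heavy }\gamma}=\ah\,\frac{m^2}{M^2}\Bigl(4\ln\frac{\lambda^2}{M^2}-\frac9{10}\Bigr).
\end{equation}

\subsection{The $W$ self energy}

Let the inverse propagator be $k^2-M^2-{\rm Re}\,\Sigma(M^2)+\Sigma(k^2)$. Then
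\begin{equation}
M^2\,\Pi=\Sigma(t)-\Sigma(0)-\frac t{M^2}\bigl[{\rm Re}\,\Sigma(M^2)-\Sigma(0)\bigr].
\end{equation}
Terms in $\Sigma$ that are constant or linear in $k^2$ cancel, so $\Pi$ is finite. Up to such terms, the bosonic part is \cite{Denner}
\begin{align*}
\Sigma_b/\kappa={}&-\sw^2\,(8B_{00}+4k^2B_0)_{\gamma W}+(M^2B_0-B_{00})_{HW}\\
&-\bigl[(1+8\cw^2)B_{00}+\bigl(4\cw^2k^2+(3-a_Z)M^2\bigr)B_0\bigr]_{ZW},
\end{align*}
where $B_0$ and $B_{00}$ are the standard two point functions.

In units $M=1$ we need $f'(0)-f(1)+f(0)$ for $f=B_0$, $k^2B_0$ and $B_{00}$. The Feynman parameter representation, with denominator $h-y\by k^2$, gives $J_2-b$, $-b$ and $\beta$, respectively, where
\begin{equation}\label{bbeta}
\begin{split}
b&=-\int dy\ln\Bigl(1-\frac{y\by}h\Bigr)=1-\frac a2\ln a+aJ_0-\sqrt{4a-a^2}\,\arccos\frac{\sqrt a}2,\\
\beta&=\frac12\int dy\Bigl[y\by+(h-y\by)\ln\Bigl(1-\frac{y\by}h\Bigr)\Bigr]
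=\frac1{36}-\frac{a(4-a)b+a(a-3)J_2}{12}.
\end{split}
\end{equation}
For the photon, $b=1$ and $\beta=1/36$.

The fermionic part obeys the principal value dispersion relation
\begin{equation}\label{disp}
\Pi_f=\frac{\kappa t}{3M^2}\int ds'\,R(s')\Bigl[\frac1{s'-t}-\frac1{s'-M^2}\Bigr].
\end{equation}
Here $R$ is the spin one spectral function of the charged current, equal to 1 for a massless lepton doublet. A doublet with one mass $m_f$ has $R=N_c(1-\xi)^2(1+\xi/2)$, with $\xi=m_f^2/s'<1$. For the muon this gives
\[
M^2\Pi_f=\tfrac12\kappa\bigl[F(t,M^2)-F(0,M^2)\bigr]-\tfrac59\kappa t ,
\]
and the electron follows with $F\to F_0$. In units of $\kappa m^2/M^2$, the averages are $\ell/10-17/150$ and $\ell/10+19/200$, respectively.

For heavier states $t$ may be neglected against $s'$. The hadronic states without top quarks then enter through one number,
\begin{equation}\label{had}
I_{\rm had}=\frac13\int ds'\,R_{\rm had}(s')\Bigl[\frac1{s'}-\frac1{s'-M^2}\Bigr].
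\end{equation}

\section{Matrix elements}

It remains to include real photons and the regulated photon of Eq.~(\ref{split}). Integrating out the $W$ boson in a background photon field adds $O_8/M^2$ to the Fermi operator $(\bar e\gamma^\alpha P_L\nu_e)(\bar\nu_\mu\gamma_\alpha P_L\mu)$, where
\begin{equation}
O_8=(\bar e\gamma^\alpha P_L\nu_e)\bigl(\cP^2g_{\alpha\beta}-2iqF_{\alpha\beta}\bigr)(\bar\nu_\mu\gamma^\beta P_L\mu).
\end{equation}
Here $\cP=i\partial-qA$, and $q$ is the charge of the muon. The term $\cP_\alpha\cP_\beta$ vanishes by conservation of the electron current. The gauge used for the $W$ boson affects only terms containing $\partial^\mu F_{\mu\nu}$, which have higher dimension. We need the interference of $O_8$ with the Fermi operator at order $\alpha$, and extend the notation $\av{\cdots}$ to include real and virtual photons.

\subsection{Reduction of the operator}

Let $Q=k_1+k_2$, $K=k_1-k_2$, $n^\alpha=\bar u_{\nu_\mu}\gamma^\alpha P_Lv_{\nu_e}$ and $\Phi=q\sigma^{\mu\nu}F_{\mu\nu}/2$. From now on $\cP$ acts on the muon field alone. We use
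\[
(\cP-k_1)^2=\tfrac12\bigl[\cP^2+(\cP-Q)^2-Q^2\bigr]-\cP\cdot K,\qquad
2iqF_{\alpha\beta}\gamma^\beta=[\gamma_\alpha,\Phi],
\]
and the equations of motion $\cP^2\mu=(m_0^2+\Phi)\mu$ and $\bar e(\cP-Q)^2=\bar e\Phi$, where $m_0$ is the bare mass. The matrix $\Phi$ can be moved from $\bar\nu_\mu$ to $\bar e$ with a change of sign, because in the Fermi operator these two fields form a Lorentz scalar. A Fierz transformation then turns the Fermi operator into $\bar e\sla nP_L\mu$, and $O_8$ into
\begin{equation}
\bar e\Bigl[\Bigl(\frac{m_0^2-Q^2}2-\cP\cdot K\Bigr)\sla n-\frac12\{\Phi,\sla n\}\Bigr]P_L\mu .
\end{equation}

The symmetric part of $K^\rho n^\alpha$ is traceless and transverse to $Q$. It describes a neutrino pair of spin two, which does not interfere with the spin one pair of the Fermi operator after angular integration. The antisymmetric part of $\cP\cdot K\,\sla n$ is $-\frac14[\sla K\sla n,\sla\cP]$. We now apply the Dirac equations and the identities $\sla K\sla nP_{R}=\sla Q\sla nP_R$ and $\sla K\sla nP_L=-\sla Q\sla nP_L$. In the total rate,
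\begin{equation}\label{red}
O_8\simeq\Bigl(\frac{m_0^2}2-\frac{Q^2}4\Bigr)\bar e\sla nP_L\mu+\frac{m_0}4\,\bar e\sla Q\sla nP_R\mu-\frac12\,\bar e\{\Phi,\sla n\}P_L\mu .
\end{equation}
At the Born level this gives $\frac12-\frac3{40}-\frac18=\frac3{10}$, in agreement with $\av{tS_0}$.

\subsection{Vector and tensor currents}

The first two terms of Eq.~(\ref{red}) are the currents that occur in $b\to sl^+l^-$. Set $m=1$ and $u=Q^2$. The Born spectra are $2(1-u)^2(1+2u)$ for the vector current and $-6u(1-u)^2$ for the vector--tensor interference. In QCD they are multiplied by $1+2(\alpha_s/\pi)\,\omega$, with $\omega=\omega_9$ \cite{JK} and $\omega=\omega_{79}$ \cite{AAGW}, respectively:
\begin{align*}
\omega_9={}&\omega_c-\frac{5+4u}{3(1+2u)}\ln(1-u)-\frac{2u(1+u)(1-2u)}{3(1-u)^2(1+2u)}\ln u\\
&+\frac{5+9u-6u^2}{6(1-u)(1+2u)},\\
\omega_{79}={}&\omega_c-\frac{2+7u}{9u}\ln(1-u)-\frac{2u(3-2u)}{9(1-u)^2}\ln u+\frac{5-9u}{18(1-u)},\\
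\omega_c={}&-\tfrac29\pi^2-\tfrac43{\rm Li}_2(u)-\tfrac23\ln u\ln(1-u).
\end{align*}
The function $\omega_{79}$ refers to the product of the $\overline{\rm MS}$ mass and the $\overline{\rm MS}$ tensor current at the scale $m$, with the Born spectrum written in terms of the pole mass.

Replacing $\frac43\alpha_s$ by $\alpha$ turns the factor into $1+6\ah\omega$. Since
\[
\int_0^1du\,u^{n-1}\,6\omega_c=-\frac{2\pi^2}n+\frac{4H_n}{n^2}-\frac4n\sum_{j=1}^n\frac1{j^2},
\]
the three averages are
\begin{equation}\label{mom}
\begin{split}
\av{\bar e\sla nP_L\mu}&=1+\ah\bigl(\tfrac{25}2-2\pi^2\bigr),\\
\av{Q^2\,\bar e\sla nP_L\mu}&=\tfrac3{10}+\ah\bigl(\tfrac{39}{10}-\tfrac35\pi^2\bigr),\\
\av{\overline m\,\bar e\sla Q\sla nP_R\mu}_{\overline{\rm MS}}&=-\tfrac12-\ah\bigl(\tfrac{14}3-\pi^2\bigr).
\end{split}
\end{equation}

These must be translated to the regulator of Eq.~(\ref{split}). With $D'=\ln(\lambda^2/m^2)$, the masses are
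\[
m_0=m\bigl[1-\ah(3D'+\tfrac32)\bigr],\qquad \overline m(m)=m(1-4\ah).
\]
The vector current is finite and needs no conversion. The tensor vertex is also finite in the Feynman gauge and is the same in both schemes, because $\gamma^\rho\gamma^\sigma\sigma^{\mu\nu}\gamma_\sigma\gamma_\rho=(d-4)^2\sigma^{\mu\nu}$. Only the lepton self energy differs. For a massless lepton its coefficient of $\sla p$ is $\ah[\ln(-\lambda^2/p^2)+\frac32]$, against $\ah[\ln(-\mu^2/p^2)+1]$ in the $\overline{\rm MS}$ scheme. The regulated tensor current thus carries a factor $1-\ah(D'+\frac12)$. Including the mass, the last line of Eq.~(\ref{mom}) is to be multiplied by $1-\ah(4D'-2)$.

\subsection{The field strength term}

Let $\gamma^{abc}$ be the antisymmetrized product of $\sla a$, $\sla b$ and $\sla c$. The last term of Eq.~(\ref{red}) emits a photon with the vertex $q\gamma^{k\varepsilon n}P_L$, and absorbs one with the opposite sign. The contractions follow from
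\[
\gamma^{k\rho n}\sla b\gamma_\rho=-\gamma_\rho\sla b\gamma^{k\rho n}=2(b\cdot n\,\sla k-b\cdot k\,\sla n).
\]
All contributions are infrared finite. The loop closed on the massless electron is a pure power of $\lambda$, which leaves three terms.

{\it Loop closed on the muon.} The amplitude is
\[
2\ah\int\frac{d^4k}{i\pi^2}\,\frac{(k\cdot n\,\sla k-k^2\sla n)P_L}{k^2(k^2-2p\cdot k)},
\]
with the photon propagator regulated. Under the integral, $k^\mu k^\nu$ becomes $Cp^\mu p^\nu+\frac12(C+\frac13)g^{\mu\nu}$, where
\[
C=\int_0^1dx\,x^2\bigl[D'+\ln(1-x)-2\ln x\bigr]=\tfrac13D'-\tfrac7{18}.
\]
The structure $p\cdot n\,\sla pP_L$ is the analog of $S_1$ and has average $1/4$. The contribution is $2\ah(\frac14C-\frac52C-\frac12)=\ah(-\frac32D'+\frac34)$.

{\it Interference with emission from the electron.} At fixed $P=p'+k$, the two body average is $p'^\mu k^\nu\to P^\mu P^\nu/6+P^2g^{\mu\nu}/12$. The Born factor $\delta(P^2)\sla P\sla n$ is then replaced by $-\ah\,\theta(P^2)(\frac56\sla P\sla n-\frac13P\cdot n)$. We contract with the neutrino tensor $N^{\alpha\beta}=Q^\alpha Q^\beta-Q^2g^{\alpha\beta}$ and obtain
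\[
-\ah\bigl[\tfrac43(p\cdot Q)(P\cdot Q)+\tfrac76Q^2\,p\cdot P\bigr].
\]
With the measure $2|\vec Q|\,dQ^2dP^2$, the two structures integrate to $1/72$ and $1/180$, and the Born term to $1/4$. The contribution is $-\ah/10$.

{\it Interference with emission from the muon.} With $n^\alpha n^{*\beta}\to N^{\alpha\beta}$, the interference is
\[
\frac{q^2}{4\,p\cdot k}\,{\rm tr}\bigl[\sla p'(\gamma^{kpn}\sla p+p\cdot k\;\sla n\sla k)\sla n^*\bigr].
\]
At fixed $U=p-k$, and in the same normalization, the electron and neutrino phase space gives
\[
\int p'^\mu N^{\alpha\beta}=\frac{U^2}{80}\bigl[4U^\mu U^\alpha U^\beta+U^2(g^{\mu\alpha}U^\beta+g^{\mu\beta}U^\alpha-4g^{\alpha\beta}U^\mu)\bigr].
\]
The interference becomes $\frac38q^2E_\gamma(1-2E_\gamma)^2$. Integrating with $E_\gamma dE_\gamma/(4\pi^2)$ over $0<E_\gamma<\frac12$, and dividing by the Born value $1/4$, we find $\ah/40$.

The field strength term therefore totals $\ah(-\frac32D'+\frac{27}{40})$. Combining it with Eqs.~(\ref{red}) and (\ref{mom}),
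\begin{equation}\label{soft}
\av{O_8}=m^2\Bigl[\frac3{10}+\ah\Bigl(-4\ln\frac{\lambda^2}{m^2}+\frac{91}{30}-\frac35\pi^2\Bigr)\Bigr].
\end{equation}

\section{Results}

The correction to the rate is twice the average of the power suppressed amplitude. The dependence on $\lambda$ cancels between Eqs.~(\ref{hard}) and (\ref{soft}), and we arrive at
\begin{equation}\label{main}
\begin{split}
\delta_W&=\frac{m_\mu^2}{M_W^2}\Bigl[\frac35+\frac{\alpha}{2\pi\sw^2}\,X\Bigr],\\
X&=X_\gamma+X_B+X_V+X_H+X_b+X_f+\tfrac3{10}I_{\rm had}.
\end{split}
\end{equation}
The photonic part is
\begin{equation}
X_\gamma=\sw^2\Bigl(-4\ell+\frac{32}{15}-\frac35\pi^2\Bigr).
\end{equation}
The $Z$ boxes, Eqs.~(\ref{B0}) and (\ref{boxav}), and the remaining vertex and leg corrections without the Higgs boson give, at $a=a_Z$,
\begin{align}
X_B={}&\Bigl(-\frac34+\frac52\sw^2-\frac45\sw^4\Bigr)(\ell+1-J_0)+\frac{353}{240}+\Bigl(\pi^2-\frac{551}{40}\Bigr)\sw^2\nonumber\\
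&+\frac{47}{50}\sw^4-\frac{\sw^2}2(J_0-\cw^2)+\frac{7-14\sw^2+2\sw^4}{20\cw^2}K_2\nonumber\\
&-\frac{3(5-10\sw^2+2\sw^4)}{20\cw^2}J_0,\\
X_V={}&(1-2\sw^2)\Bigl(\frac3{20}\ln\frac{M_Z^2}{m^2}-\frac{209}{1200}\Bigr)-\frac{\sw^2}4\nonumber\\
&+\Bigl(\frac92\sw^2-\frac35\cw^2-\frac38\Bigr)J_0-\frac34\sw^2J_1+\frac85\cw^2J_2\nonumber\\
&+\frac{\sw^2}{8\cw^2}\bigl[(2-8\sw^2)J_0+(1+2\sw^2)J_1\bigr]\nonumber\\
&+\frac{2-(1+a)J_0}{16}+\frac18-\frac76\sw^2+2\sw^4 .
\end{align}
The four lines of $X_V$ come from $V_1$, $V_2$, $V_3$ and $V_5+V_6$, respectively. The Higgs boson diagrams and the self energy give
\begin{align}
X_H={}&\Bigl[\frac{5J_0+J_1}8+\frac{2-(1+a)J_0}{16}\Bigr]_{a_H},\\
X_b={}&\frac3{10}\Bigl\{\frac{34}9\sw^2+\bigl[4\cw^2b-(1+8\cw^2)\beta-(3-a)(J_2-b)\bigr]_{a_Z}\nonumber\\
&\qquad+\bigl[J_2-b-\beta\bigr]_{a_H}\Bigr\},\\
X_f={}&\frac\ell5-\frac{11}{600}+\frac1{10}\Bigl(\ln\frac{M^2}{m_\tau^2}-\frac43\Bigr)
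-\frac9{10}\sum_{n\ge1}\frac{(M^2/m_t^2)^n}{n(n+1)(n+3)} .
\end{align}
The functions are defined in Eqs.~(\ref{JK}) and (\ref{bbeta}). The dependence on $M_Z$, $M_H$ and $m_t$ is exact. In $X_f$ we neglected $m^2/m_\tau^2$, $m_\tau^2/M^2$ and the bottom quark mass. The complete logarithm of the muon mass is
\begin{equation}
X=-\frac15(1+4\sw^2)(2+\sw^2)\ln\frac{M_W^2}{m_\mu^2}+\text{terms independent of }m_\mu .
\end{equation}

The calculation passes several checks.
\begin{enumerate}
\item The cancellation of $\ln\lambda$ ties the box, the triple gauge vertex and the Goldstone boson diagram to three separate sources in the effective theory. These are the bare mass squared, the tensor current and the field strength term, with coefficients $-3$, $+\frac12$ and $-\frac32$.
\item Eq.~(\ref{B0}) reproduces the known $Z$ box contribution to $\Delta r$ \cite{Sirlin80}.
\item In the formal limit $M\gg M_N$, the box $B_{\mu e}$ must become the Fierz transform of a vertex with $N$ exchange. It indeed reproduces Eq.~(\ref{V1}), including the constants.
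\item The $S_1$ terms of Eq.~(\ref{V1}), symmetrized in the chiralities, give the combination $v_L^2+v_R^2-3v_Lv_R$ known from the $Z$ contribution to $g-2$.
\item The average of $\cP\cdot K$ can be found without $\omega_{79}$. The known energy moments of semileptonic decay \cite{moments} give $\av{p\cdot K}=\frac1{20}+\ah(\frac{61}{100}-\frac{\pi^2}{10})$. Direct evaluation of $(\cP-p)\cdot K$ gives $-\ah(\frac12D'+\frac14)$ from virtual and $\frac{49}{600}\ah$ from real photons. The total, $\frac1{20}+\ah(\frac{53}{120}-\frac{\pi^2}{10}-\frac12D')$, agrees with the value implied by Eqs.~(\ref{red}) and (\ref{mom}).
\end{enumerate}

With the input of Tab.~\ref{input}, the analytic terms add up to
\begin{equation}\label{num}
X=-10.356+0.3\,I_{\rm had}.
\end{equation}

\begin{table}
\begin{center}
\begin{tabular}{||l|l||l|l||}
\hline\hline
parameter & value & parameter & value\\ \hline
$M_W$ & 80.369 GeV & $m_\mu$ & 105.658 MeV\\
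$M_Z$ & 91.188 GeV & $m_\tau$ & 1.7769 GeV\\
$M_H$ & 125.2 GeV & $\alpha^{-1}$ & 137.036\\
$m_t$ & 172.6 GeV & &\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{input} Input parameters. Their experimental errors are negligible here.}
\end{table}

The integral $I_{\rm had}$ can be determined from hadronic $\tau$ decays or on the lattice. It is dominated by a perturbative logarithm, so a model estimate suffices for our purpose.
\begin{itemize}
\item Narrow $\rho$ and $a_1$ resonances contribute $4\pi^2F^2/m_{\rm res}^2$ each, that is $1.56$ and $0.39$ for $F=154$ and $123$~MeV \cite{EGPR}.
\item The light quark continuum above $s_0=1.5$~GeV$^2$ gives $\ln(M^2/s_0)=8.37$.
\item The charm doublet gives $\ln(M^2/m_c^2)-\frac43=6.63$ for $m_c=1.5$~GeV.
\item The factor $1+\alpha_s/\pi$ in the two continua adds about $1.0$.
\end{itemize}
We adopt $I_{\rm had}=18\pm1$, where the error allows for a change of both effective thresholds in $s'$ by a factor of about $1.6$. The contributions are collected in Tab.~\ref{parts}, and their sum is
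\begin{equation}\label{final}
\delta_W^{(\alpha)}=(-44.6\pm2.7_{\rm had})\times10^{-9}.
\end{equation}

\begin{table}
\begin{center}
\begin{tabular}{||l|r|r||}
\hline\hline
contribution & $X$ & $\delta_W\times10^{9}$\\ \hline
photons, $X_\gamma$ & $-12.692$ & $-114.1$\\
$Z$ boxes, $X_B$ & $-2.923$ & $-26.3$\\
vertices and legs, $X_V$ & $1.218$ & $10.9$\\
Higgs boson, $X_H$ & $0.413$ & $3.7$\\
bosonic self energy, $X_b$ & $0.390$ & $3.5$\\
leptons and top quark, $X_f$ & $3.238$ & $29.1$\\
hadrons (estimate) & $5.4(3)$ & $48.6(2.7)$\\ \hline
sum & $-4.96(30)$ & $-44.6(2.7)$\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{parts} Contributions of order $\alpha m_\mu^2/M_W^2$ to the decay rate. The separation of the bosonic terms refers to the 't~Hooft--Feynman gauge.}
\end{table}

The correction lowers the Born term by about $4\%$. Multiplying the Born term by the QED factor of the Fermi theory, as in \cite{FGSZ,FMP}, accounts for only $-4\times10^{-9}$ of Eq.~(\ref{final}). The remainder is still larger than the total uncertainty of $\Delta q$ in \cite{update}. We have not computed the terms of order $\alpha^2m_\mu^2/M_W^2$. Taking $10\%$ of the largest entry in Tab.~\ref{parts} as a rough guide, we expect them at the level of $10\times10^{-9}$.

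The Fermi constant of \cite{update}, $G_F=1.166\,378\,59(59)\times10^{-5}$~GeV$^{-2}$, absorbs $\delta_W$ by definition. The coupling that is related to $\Delta r$ by Eq.~(\ref{rate}) is then
\begin{equation}
G_\mu=G_F\Bigl(1+\frac{\delta_W}{1+\Delta q}\Bigr)^{-1/2}=1.166\,378\,01(59)\times10^{-5}\ {\rm GeV}^{-2}.
\end{equation}
The new term raises $G_\mu$ by $0.02$~ppm and the predicted $W$ boson mass by about $0.4$~keV. The former is well below the present experimental error, and the latter is negligible against the unknown higher orders in $\Delta r$.

\section{Conclusions}

We have computed the electroweak contributions to the muon lifetime of order $\alpha m_\mu^2/M_W^2$, which lie beyond the matching of \cite{AC} and were identified as missing in \cite{FMP}. The result, Eq.~(\ref{main}), is analytic apart from one hadronic integral, for which we gave an estimate. It shifts the decay rate by $-45\times10^{-9}$. This is more than the current uncertainty of the corrections within the Fermi theory, and it should be included whenever $G_\mu$ is extracted at that level of theoretical accuracy. The same formulae apply to $\tau\to e\nu\bar\nu$ with $m=m_\tau$, provided that the fermion loops are re-evaluated from Eq.~(\ref{disp}).

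\begin{thebibliography}{99}
\bibitem{MuLan} V.~Tishchenko et al.\ (MuLan), Phys.\ Rev.\ D 87 (2013) 052003.
\bibitem{Sirlin80} A.~Sirlin, Phys.\ Rev.\ D 22 (1980) 971.
\bibitem{FHWW} A.~Freitas, W.~Hollik, W.~Walter, G.~Weiglein, Phys.\ Lett.\ B 495 (2000) 338.
\bibitem{bos} M.~Awramik, M.~Czakon, Phys.\ Rev.\ Lett.\ 89 (2002) 241801; A.~Onishchenko, O.~Veretin, Phys.\ Lett.\ B 551 (2003) 111.
\bibitem{AC} M.~Awramik, M.~Czakon, Phys.\ Lett.\ B 568 (2003) 48, hep-ph/0305248.
\bibitem{Faisst} M.~Faisst, J.~H.~K\"uhn, T.~Seidensticker, O.~Veretin, Nucl.\ Phys.\ B 665 (2003) 649.
\bibitem{CF} L.~Chen, A.~Freitas, JHEP 07 (2020) 210; JHEP 03 (2021) 215.
\bibitem{DFGU} I.~Dubovyk, A.~Freitas, J.~Gluza, J.~Usovitsch, arXiv:2603.06571.
\bibitem{QCD} T.~Pati, N.~Rana, A.~Vicini, arXiv:2604.18516; A.~Maier, P.~Marquard, arXiv:2610.08282.
\bibitem{KS} T.~Kinoshita, A.~Sirlin, Phys.\ Rev.\ 113 (1959) 1652.
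\bibitem{vRS} T.~van Ritbergen, R.~G.~Stuart, Phys.\ Rev.\ Lett.\ 82 (1999) 488.
\bibitem{three} M.~Fael, K.~Sch\"onwald, M.~Steinhauser, Phys.\ Rev.\ D 104 (2021) 016003; M.~Czakon, A.~Czarnecki, M.~Dowling, arXiv:2104.05804.
\bibitem{update} A.~Eberhart, M.~Fael, A.~Keshavarzi, D.~Nomura, K.~Sch\"onwald, M.~Steinhauser, T.~Teubner, A.~Wright, arXiv:2607.02657.
\bibitem{LY} T.~D.~Lee, C.~N.~Yang, Phys.\ Rev.\ 108 (1957) 1611.
\bibitem{FGSZ} A.~Ferroglia, C.~Greub, A.~Sirlin, Z.~Zhang, Phys.\ Rev.\ D 88 (2013) 033012.
\bibitem{FMP} M.~Fael, L.~Mercolli, M.~Passera, Phys.\ Rev.\ D 88 (2013) 093011.
\bibitem{Sirlin78} A.~Sirlin, Rev.\ Mod.\ Phys.\ 50 (1978) 573.
\bibitem{Denner} A.~Denner, Fortsch.\ Phys.\ 41 (1993) 307.
\bibitem{JK} M.~Je\.zabek, J.~H.~K\"uhn, Nucl.\ Phys.\ B 314 (1989) 1; A.~J.~Buras, M.~M\"unz, Phys.\ Rev.\ D 52 (1995) 186.
\bibitem{AAGW} H.~H.~Asatryan, H.~M.~Asatrian, C.~Greub, M.~Walker, hep-ph/0103087, Eqs.~(31) and (32).
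\bibitem{moments} M.~Je\.zabek, J.~H.~K\"uhn, Nucl.\ Phys.\ B 320 (1989) 20; A.~F.~Falk, M.~Luke, M.~J.~Savage, Phys.\ Rev.\ D 53 (1996) 2491.
\bibitem{EGPR} G.~Ecker, J.~Gasser, A.~Pich, E.~de Rafael, Nucl.\ Phys.\ B 321 (1989) 311.
\end{thebibliography}

\end{document}
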